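# A short proof of Savin's pointwise boundary $C^{2,\alpha}$ estimate for the Monge–Ampère equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Savin's pointwise $C^{2,\alpha}$ estimate at boundary points, in its quantitative form and in every dimension. The main step is a direct proof of the boundary localization theorem. Two barrier comparisons, made one tangential direction at a time, replace the degenerate limit problems and the induction over them. A single approximation lemma then gives the Schauder estimate.

## 1. Introduction

Let $n\ge2$ and write $x=(x',x_n)$. We identify $\mathbb R^{n-1}$ with $\{x_n=0\}$ and put $B_r^+=B_r\cap\{x_n>0\}$. Equations and inequalities for $\det D^2u$ are meant in the Alexandrov sense. The standing hypotheses are those of [S2, §7].

* **(H1)** $\Omega$ is open and convex, and $B_\rho(\rho e_n)\subset\Omega\subset B_{1/\rho}^+$.
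* **(H2)** $u\in C(\overline\Omega)$ is convex, and $\det D^2u=f$ with $0<\lambda\le f\le\Lambda$.
* **(H3)** $u\ge0$, $u(0)=0$, and there is no $\varepsilon>0$ such that $u\ge\varepsilon x_n$ in $\Omega$.
* **(H4)** $\rho|x|^2\le u\le\rho^{-1}|x|^2$ on $\partial\Omega\cap\{x_n\le\rho\}$.

**Theorem 1.** *Assume (H1)–(H4) and let $0<\alpha<1$. Suppose that, for some quadratic polynomial $p$,*
$$|f(x)-f(0)|\le M|x|^\alpha\ \text{ in }\Omega\cap B_\rho,\qquad |u(x)-p(x')|\le M|x|^{2+\alpha}\ \text{ on }\partial\Omega\cap B_\rho .$$
*Then there is a quadratic form $P$ with $\det D^2P=f(0)$, $|D^2P|\le C$ and*
$$|u-P|\le C|x|^{2+\alpha}\quad\text{in }\Omega\cap B_\rho ,$$
*where $C$ depends only on $n,\alpha,\rho,\lambda,\Lambda,M$.*

This is [S2, Theorem 7.1], without the hypothesis made there that $\partial\Omega$ is $C^{2,\alpha}$ at $0$. It contains the qualitative main theorem [S2, Theorem 1.1].

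**Corollary.** *Let $\Omega$ be a convex domain and let $u$ satisfy (H2). Suppose that at $x_0\in\partial\Omega$ the function $f$ is pointwise $C^\alpha$, and that $\partial\Omega$ and $u|_{\partial\Omega}$ are pointwise $C^{2,\alpha}$. If $u|_{\partial\Omega}$ separates quadratically from the tangent plane of $u$ at $x_0$, then $u$ is pointwise $C^{2,\alpha}$ at $x_0$.*

*Proof.* Take $x_0=0$ with inner normal $e_n$, intersect $\Omega$ with a ball, and subtract the tangent plane. The boundary values remain $C^{2,\alpha}$ at $0$ because $\partial\Omega$ is. Now (H1)–(H3) hold for small $\rho$, and the inequalities in (H4) hold near $0$. By convexity, $u>0$ on $\overline\Omega\cap\{x_n=0\}$ except at $0$. By continuity, (H4) holds for small $\rho$, and Theorem 1 applies. ∎

The main difficulty is to control the sections of $u$ and their heights,
$$S_r=\{x\in\overline\Omega:\ u(x)\le r^2\},\qquad d(r)=\max_{S_r}x_n .$$

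**Theorem 2 (boundary localization).** *Assume (H1)–(H4). There are $r_0,\kappa\in(0,\frac12]$ and $C$, depending only on $n,\rho,\lambda,\Lambda$, and shears $A_rx=x+x_n\nu_r$ with $\nu_r\in\mathbb R^{n-1}$, such that for $0<s\le r\le r_0$,*
$$\overline\Omega\cap A_rB_{\kappa r}\subset S_r\subset A_rB_{r/\kappa},\qquad \kappa r\le d(r)\le r/\kappa,$$
$$|\nu_r|\le C|\log r|,\qquad |\nu_r-\nu_s|\le C\big(1+\log(r/s)\big).$$

### Previous results

For smooth data, boundary estimates are due to Ivochkina [I], Krylov [K] and Caffarelli–Nirenberg–Spruck [CNS]. For $f\in C^\alpha$, Caffarelli [C2] proved the interior estimate. Trudinger and Wang [TW] proved the global estimate on uniformly convex $C^3$ domains with $C^3$ boundary values. The localization theorem and the pointwise boundary estimate are due to Savin [S1, S2]; see [L] for a textbook account.

I know of no earlier proof of these two theorems that avoids Savin's compactness argument. The recent extension to Monge–Ampère type equations in [JLLS] still invokes its central step, [S2, Proposition 5.2].

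### What is new

The contribution is the proof. It differs from [S2] in three places.

1. **Localization.** Savin develops a compactness theory for solutions with discontinuous boundary values. He passes to classes of degenerate limit solutions and treats them by induction on the number of nondegenerate directions [S2, §§2, 4, 5]. Here this is replaced by Lemmas 4 and 5, each a single comparison with a quadratic polynomial. For $\beta(r)=r/d(r)$ they give
$$\beta(t)^n\le C\sup_{t\le r\le r_0}\beta(r)^{n-1},$$
so $\beta$ is bounded.
2. **The flat model problem.** We need neither a half-domain version of Pogorelov's estimate nor an approximation by smooth Dirichlet problems [S2, §6]. Localization and one comparison reduce the second derivative bound to the classical interior estimate.
3. **The iteration.** One approximation lemma, which does not assume that $u$ is close to a polynomial, both starts and continues the iteration. The expansion of $\partial\Omega$ is never tracked.

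None of these arguments uses a compactness theorem for solutions. Savin's version of Theorem 2 has one refinement that we do not pursue: for small sections, his constant $\kappa$ depends on the constant in (H4) but not on the radius in (H1). This plays no role in Theorem 1, whose constant has the same dependence as in [S2].

Several ingredients are borrowed, and are proved again below. The volume bounds come from [TW] and [S2, §4]. The ratio $d(r)/r$, and barriers quadratic in $x_i-qx_n$, come from [S2, §§4–5]. Lemma 5 is in the spirit of Caffarelli's use of Alexandrov's estimate in [C1]. The comparison in Section 4 is a finite-difference form of the mixed derivative estimate of [CNS]. The iteration follows the scheme of [C2, CC, S2]. For uniformly elliptic equations it is known that less regularity of $\partial\Omega$ is needed where the gradient vanishes [LZ].

### Classical results used

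Besides linear Schauder theory [GT, Chapter 6], we use only the following.

* **(T1) Comparison** [G, F]. Let $v,w\in C(\overline O)$ be convex on a bounded convex domain $O$. If $\det D^2w\ge\det D^2v$ in $O$ and $w\le v$ on $\partial O$, then $w\le v$ in $O$. Also, by concavity of $\det^{1/n}$, the inequality $\det D^2w\ge1$ is preserved under convex combinations.
* **(T2) John's lemma** [F]. Every convex body $S$ satisfies $x_0+E\subset S\subset x_0+nE$ for some point $x_0$ and some ellipsoid $E$ centered at $0$.
* **(T3) Existence** [H]. If $O$ is a bounded convex domain and $\psi\in C(\overline O)$ is convex, there is a convex $v\in C(\overline O)$ with $\det D^2v=1$ in $O$ and $v=\psi$ on $\partial O$.
* **(T4) Pogorelov's interior theorem** [F, Chapter 3]. Let $O$ be a convex domain with $B_1(x_0)\subset O\subset B_R(x_0)$. If $w\in C(\overline O)$ is convex, $\det D^2w=1$ in $O$ and $w=0$ on $\partial O$, then $w\in C^\infty(O)$ and $|D^2w(x_0)|\le C(n,R)$.
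* **(T5) The Evans–Krylov theorem at a flat boundary** ([K]; in this form, [CC, Theorem 6.6] with [SS, Theorem 1.2]). Let $F$ be concave and *uniformly elliptic*, with $F(0)=0$. Let $v\in C^2(B_1^+)\cap C(\overline{B_1^+})$ solve $F(D^2v)=1$, with $v=\frac12|x'|^2$ on $\{x_n=0\}$. Then $v\in C^{2,\gamma}(\overline{B_{1/2}^+})$. The exponent $\gamma>0$ and the norm are controlled by $n$, the ellipticity constants and $\sup|v|$.

## 2. The volume of sections and a barrier

In Sections 2 and 3 we assume (H1)–(H4), and all constants depend only on $n,\rho,\lambda,\Lambda$. Put $\Gamma_r=S_r\cap\partial\Omega$. The set $S_r$ is a convex body containing $0$, and $u=r^2$ on $\partial S_r\setminus\Gamma_r$.

The interior ball in (H1) gives
$$x_n\le|x|^2/(2\rho)\qquad\text{for all }x\notin\Omega. \tag{2.1}$$
By (H4) and convexity on horizontal lines,
$$u\le\rho^{-3}\qquad\text{in }\overline\Omega\cap\{x_n\le\rho\}. \tag{2.2}$$
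For $|x'|\le\rho/2$, the lowest point of $\overline\Omega$ above $x'$ has height at most $|x'|^2/\rho$, and $u\le C|x'|^2$ there. Convexity on vertical lines then gives $u\le C(|x'|^2+x_n)$ for $|x'|^2/\rho\le x_n\le\rho$. So for a small constant $c_0$ and all $r\le1$, the section $S_r$ contains the disc
$$\Delta_r=\{|x'|\le c_0r,\ x_n=c_0r^2\}.$$
In particular, for a linear function,
$$|a\cdot x'+bx_n|\le m\ \text{ on }S_r\quad\Longrightarrow\quad |a|\le Cm/r,\quad |b|\le Cm/r^2. \tag{2.3}$$

**Lemma 3.** *There are constants $r_0\le\frac12$ and $N$ such that the following hold for $0<r\le r_0$.*

*(a) $d(r)\le\min(Cr,\rho)$, and $|x|^2+x_n\le Cu$ on $\Gamma_r$.*

*(b) $|S_r|\ge cr^n$.*

*(c) Let $z\ne0$ be a linear function, let $Z=\max_{S_r}|z|$, and let $\ell$ be affine. If*
$$\ell+Nr^2z^2/Z^2\le u/2\quad\text{on }\partial S_r,$$
*then $\ell\le u$ in $S_r$.*

*Proof.* Let $r\le1$, and take $x_0$ and $E$ from (T2) for $S_r$. Write $E=\{J\le1\}$, where $J=\sum_{j=1}^n\ell_j^2$ with $\ell_j$ linear. Then $\det D^2J=c_n|E|^{-2}$.

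(a) The function $2r^2J(x-x_0)-r^2$ is at least $u$ on $\partial(x_0+E)$ and is negative at $x_0$. By (T1), its Hessian determinant must exceed $\lambda$. Hence $|S_r|\le n^n|E|\le Cr^n$.

The section contains the cone over $\Delta_r$ with vertex at a highest point of $S_r$, so $d(r)\le Cr$. Fix $r_0\le\frac12$ with $Cr_0\le\rho$. The bound on $\Gamma_r$ now follows from (H4) and (2.1).

(b) Since $0\in S_r$, we have $S_r\subset2nE$, so $|\ell_j|\le2n$ on $S_r$. By (2.3) and (a),
$$r|\ell_j|\le C(|x'|+x_n/r)\le C\sqrt u\quad\text{on }\Gamma_r.$$
On the rest of $\partial S_r$ we have $r|\ell_j|\le2nr=2n\sqrt u$. Thus, for a small constant $c$, the quadratic form $Q=cr^2J$ satisfies
$$Q\le u/2\ \text{ on }\partial S_r,\qquad \det D^2Q\ge c'r^{2n}|S_r|^{-2}\ge c''. \tag{2.4}$$
By (a), $Q+\varepsilon x_n\le u$ on $\partial S_r$ for some $\varepsilon\in(0,\rho r^2)$. If $\det D^2Q\ge\Lambda$, then (T1) gives $u\ge\varepsilon x_n$ in $S_r$. Outside $S_r$ we have $u>r^2\ge\varepsilon x_n$, so (H3) fails. Hence $\det D^2Q<\Lambda$, and (2.4) gives (b).

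(c) Choose linear coordinates $y$ in which $Q=|y|^2$, and write $z=a\cdot y$. Since $Q\le r^2$ on $S_r$, we have $|a|\ge Z/r$. Therefore
$$\det D^2\big(Q+Nr^2z^2/Z^2\big)=\big(1+Nr^2|a|^2/Z^2\big)\det D^2Q\ge Nc''=\Lambda$$
for $N=\Lambda/c''$. By (T1), $\ell\le\ell+Q+Nr^2z^2/Z^2\le u$ in $S_r$. ∎

## 3. Proof of the localization theorem

Put $\beta(r)=r/d(r)$. We know that $\beta\ge c$, and we want an upper bound.

Fix $i<n$. Call a linear function *admissible* if it has the form $\pm x_i-qx_n$ with $q\in\mathbb R$. The width of $S_r$ in direction $i$, up to shear, is
$$\omega_i(r)=\min_{z\text{ admissible}}\ \max_{S_r}|z| .$$
It is nondecreasing in $r$.

There is a constant $C_1\ge1$ such that, for every $L>0$, every $r\le r_0$ and every admissible $z$,
$$|z|\le Lr\ \text{ on }S_r\quad\Longrightarrow\quad|z|\le C_1\big(\sqrt u+Lu/r\big)\ \text{ on }\partial S_r. \tag{3.1}$$
Indeed, (2.3) gives $|q|\le CL/r$, so the bound on $\Gamma_r$ follows from Lemma 3(a). On the rest of $\partial S_r$ we have $Lr=Lu/r$.

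Now fix the constants
$$C_2=1+8C_1^2,\qquad\theta=\frac1{4C_2},\qquad L=\max\Big(\frac N\theta,\frac1{\rho r_0}\Big),\qquad\tau=\frac1{4C_1L}.$$
Call a scale $r\le r_0$ *narrow* if $\omega_i(r)\le Lr$, and *wide* otherwise. The scale $r_0$ is narrow by (H1). We follow the one-sided property
$$z\le C_2s\ \text{ on }S_s\qquad\text{and}\qquad z\le2C_1\sqrt u\ \text{ on }\Gamma_s. \tag{$*_s$}$$
The next two lemmas say that a narrow scale $r$ traps a smaller section near a wedge of opening $C\beta(r)$, and that wide scales pass this wedge down unchanged.

**Lemma 4 (narrow scales).** *Let $z$ be admissible with $|z|\le Lr$ on $S_r$. Then both admissible functions*
$$z_\pm=\pm z-\frac N\tau\,\beta(r)\,x_n$$
*satisfy $(*_{\tau r})$.*

*Proof.* Let $s=\tau r$. On $\partial S_r$, (3.1) gives
$$s|z|\le C_1s\sqrt u+u/4\le C_1^2s^2+u/2 .$$
Since $0\le x_n\le d(r)$ on $S_r$, we also have $Nr^2x_n^2/d(r)^2\le s\,\frac N\tau\beta(r)x_n$. So Lemma 3(c) applies with the linear function $x_n$ and with $\ell=sz_\pm-C_1^2s^2$. It gives $sz_\pm\le u+C_1^2s^2$ in $S_r$, and hence $z_\pm\le C_2s$ on $S_s$.

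On $\Gamma_s$ we have $Lu/r\le L\tau\sqrt u\le\sqrt u$. There (3.1) gives $z_\pm\le|z|\le2C_1\sqrt u$. ∎

**Lemma 5 (wide scales).** *If $r$ is wide and an admissible $z$ satisfies $(*_r)$, then $z$ satisfies $(*_{\theta r})$.*

*Proof.* Let $s=\theta r$. Since $r$ is wide, $Z=\max_{S_r}|z|>Lr$. So on $S_r$,
$$sz+Nr^2z^2/Z^2\le sz+(N/L)r|z|\le2s\max(z,0).$$
By $(*_r)$, the right side is at most $2\theta C_2r^2=u/2$ on $\partial S_r\setminus\Gamma_r$. On $\Gamma_r$ it is at most $4C_1s\sqrt u\le8C_1^2s^2+u/2$.

Lemma 3(c) gives $sz-8C_1^2s^2\le u$ in $S_r$, and hence $z\le C_2s$ on $S_s$. The second part of $(*_s)$ holds because $\Gamma_s\subset\Gamma_r$. ∎

**Proof of Theorem 2.**

*Step 1: widths.* For $0<t\le r_0$ let $\beta^*(t)=\sup_{[t,r_0]}\beta$. This is finite, since it is at most $r_0/d(t)$. We claim that
$$\omega_i(t)\le Ct\,\beta^*(t)/\beta(t). \tag{3.2}$$
Let $r$ be the infimum of the narrow scales in $[t,r_0]$. It is itself narrow, because $\omega_i$ is nondecreasing. If $\tau r\le t$, then $\omega_i(t)\le Lr\le Lt/\tau$, and (3.2) holds.

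Otherwise, take $z$ and $z_\pm$ as in Lemma 4. All scales in $[t,\tau r]$ are wide. Repeated use of Lemma 5 shows that $z_+$ and $z_-$ satisfy $(*_s)$ for some $s\in[t,t/\theta)$. Therefore
$$|z|\le\frac{C_2}\theta\,t+\frac N\tau\,\beta(r)\,d(t)\qquad\text{on }S_t .$$
Since $d(t)=t/\beta(t)$, this proves (3.2).

*Step 2: height.* Apply (3.2) for each $i<n$. Lemma 3(b) and Fubini's theorem give
$$ct^n\le|S_t|\le d(t)\prod_{i<n}2\omega_i(t)\le Ct^n\,\frac{\beta^*(t)^{n-1}}{\beta(t)^n}.$$
Thus $\beta(t)^n\le C\beta^*(t)^{n-1}$. Taking the supremum over $t\in[t_1,r_0]$, we get $\beta^*(t_1)^n\le C\beta^*(t_1)^{n-1}$ for every $t_1\in(0,r_0]$. Hence $c\le\beta\le C$. Together with (3.2), this gives
$$cr\le d(r)\le Cr,\qquad\omega_i(r)\le Cr\qquad(0<r\le r_0,\ i<n).$$

*Step 3: the shears.* What remains is convex geometry, as in [S2, §4] and [JLLS, §3]. Let $y$ be a highest point of $S_r$ and put $\nu_r=y'/y_n$. Choose $q_i$ with $|x_i-q_ix_n|\le Cr$ on $S_r$. Evaluating at $y$ gives $|(\nu_r)_i-q_i|\le C$, so
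$$|x'-x_n\nu_r|\le Cr\quad\text{on }S_r .$$
This proves the outer inclusion. For $r/2\le s\le r$, evaluating it at the chosen highest point of $S_s$ gives $|\nu_s-\nu_r|\le C$. Since $|\nu_{r_0}|\le C$, both logarithmic bounds follow.

For the inner inclusion, let $x\in\overline\Omega\cap A_rB_{\kappa r}$, with $\kappa$ so small that $\kappa r\le d(r)/2$. Let $\xi\in\partial\Omega$ be the last point of $\overline\Omega$ on the ray from $y$ through $x$. We have $A_r^{-1}y=d(r)e_n$ and $0\le\xi_n\le x_n\le d(r)/2$, so $|A_r^{-1}\xi|\le2\kappa r$. Thus $|\xi|\le C\kappa r|\log r|$, and (2.1) improves this to
$$|\xi|\le2\kappa r+|\nu_r|\xi_n\le2\kappa r+C\kappa^2r^2|\log r|^3\le C\kappa r .$$
By (H4), $\xi\in S_r$ if $\kappa$ is small. Hence $x\in[\xi,y]\subset S_r$. ∎

## 4. The flat model problem

In Sections 4 and 5, $p(x)=\frac12|x'|^2$, and constants depend only on $n$ and $K$.

**Proposition 6.** *Let $v\in C(\overline{B_1^+})$ be convex, with $\det D^2v=1$ and $|v-p|\le Kx_n$ in $B_1^+$. Then $\|v\|_{C^4(\overline{B_c^+})}\le C$.*

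*Proof. Step 1: quadratic growth at boundary points.* Fix $y\in\mathbb R^{n-1}$ with $|y|\le\frac14$, and let $G=B_{1/2}^+$. On $\overline{B_{3/4}^+}$ define
$$V(x)=v(x+y)-y\cdot x-p(y)-gx_n ,$$
where $g$ is the largest number for which $V\ge0$ in $G$. Then $|g|\le K$ and $|V-p|\le2Kx_n$. So $V$ satisfies (H1)–(H4) in $G$ with $\rho=\rho(K)$, and Theorem 2 applies to its sections $S_r$. We show that the shears are bounded.

For small $h\in\mathbb R^{n-1}$, let $V^h(x)=V(x+h)-h\cdot x-p(h)$. Then $V^h=V$ on $\{x_n=0\}$. Also $|V^h-V|\le C'|h|$ in $\overline G$, because $V$ is bounded and convex on horizontal lines in $\overline{B_{3/4}^+}$. The polynomial
$$w=\tfrac14|x'|^2+2^{n-2}x_n^2-(2K+2^n)x_n$$
satisfies $\det D^2w=1$ and $V-w\ge\frac14|x|^2$ in $\overline G$. Take $\delta=16C'|h|\le1$. Then $(1-\delta)V+\delta w\le V^h$ on $\partial G$, and hence in $G$ by (T1). In particular $V^h\ge\delta w\ge-C|h|x_n$, which gives
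$$V(x)\ge h\cdot x-\tfrac12|h|^2-C|h|x_n\qquad\text{for }x\in\overline{B_{1/4}^+},\ |h|\le c .$$

For small $r$, Theorem 2 gives $S_r\subset B_{1/4}\cap\{x_n\le Cr\}$. Given $x\in S_r$, choose $h$ with $|h|=r$ and $h\cdot x=r|x'|$. The last inequality yields $|x'|\le Cr$, so $S_r\subset B_{Cr}$. Since $A_r(\frac12\kappa re_n)\in S_r$, it follows that $|\nu_r|\le C$. Therefore $B_{cr}^+\subset S_r\subset B_{Cr}$ for all small $r$, that is,
$$C_3^{-1}|x|^2\le V\le C_3|x|^2\quad\text{in }B_c^+ .$$

*Step 2: uniform ellipticity.* For small $t>0$, consider $W(x)=t^{-2}V(tx)-2C_3x_n$ on $B_{c/t}^+$. The convex set $O=\{W<0\}$ satisfies
$$B_1(e_n)\subset O\subset B_{C_3^2}(C_3^2e_n),$$
and $W=0$ on $\partial O$. By (T4), $v$ is smooth near $y+te_n$, and $|D^2v(y+te_n)|\le C$. Since $y$ and $t$ are arbitrary and $\det D^2v=1$, we obtain $C^{-1}I\le D^2v\le CI$ in some $B_c^+$.

In this half-ball $v$ solves the concave, uniformly elliptic equation
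$$\inf\Big\{\tfrac1n\operatorname{tr}(BD^2v):\ \det B=1,\ C^{-1}I\le B\le CI\Big\}=1 .$$
So (T5) gives a $C^{2,\gamma}$ bound up to the flat boundary. Schauder theory, applied to $\det D^2v=1$, gives the $C^4$ bound in a smaller half-ball. ∎

## 5. The approximation lemma

Let $\Omega\subset\{x_n>0\}$ be open and convex, and let $u\in C(\overline\Omega)$ be convex and nonnegative. We say that $u$ *has error $\eta$* if
$$\overline{B_1}\cap\{x_n>\eta\}\subset\Omega,\qquad|\det D^2u-1|\le\eta\ \text{ in }\Omega\cap B_1,\qquad|u-p|\le\eta\ \text{ on }\partial\Omega\cap\overline{B_1}.$$
Let $\mathcal P$ be the set of convex quadratic polynomials with $\det D^2P=1$ and $P=p$ on $\{x_n=0\}$. The rescaling $P\mapsto t^{-2}P(t\,\cdot)$ preserves $\mathcal P$ and does not change $D^2P$. We write $\|P\|=|\nabla P(0)|+|D^2P|$.

**Lemma 7.** *For each $K\ge1$ there are $\eta_0>0$ and $C\ge1$, depending only on $n$ and $K$, with the following property. Suppose that $u$ has error $\eta\le\eta_0$, that $P\in\mathcal P$, and that*
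$$u\ge1/K\ \text{ on }\overline\Omega\cap\partial B_1,\qquad\|P\|\le K,\qquad|u-P|\le\varepsilon\le K\ \text{ in }\Omega\cap B_1 .$$
*Then there is $P'\in\mathcal P$ with*
$$\|P'-P\|\le C(\varepsilon+\eta),\qquad|u-P'|\le C(\varepsilon|x|^3+\eta)\ \text{ in }\Omega\cap B_1 .$$

*Proof.* Let $b=1/(8K)$ and $\eta_0=b/2$.

*Step 1: a boundary bound.* We show that
$$|u-p|\le C_4x_n+\eta\quad\text{in }\overline\Omega\cap B_{2b}. \tag{5.1}$$
We have $u\le2K$ in $\Omega\cap B_1$. The upper bound in (5.1) follows by convexity on the vertical segment through $x$ from $\partial\Omega$ to $(x',\frac12)$.

For the lower bound, take $y\in\mathbb R^{n-1}$ with $|y|\le2b$, and let
$$w(x)=y\cdot x-p(y)+b\,p(x-y)+b^{1-n}(x_n^2-x_n)-\eta .$$
Then $\det D^2w=2$. In $\overline{B_1^+}$ we have both $w\le p-\eta$ and $w\le3b\le1/K$. So $w\le u$ on $\partial(\Omega\cap B_1)$, and hence inside. Choosing $y=x'$ gives the lower bound.

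*Step 2: a model solution.* On $\overline{B_b^+}$ put $\tilde u(x)=u(x+\eta e_n)$ and
$$\psi=\max\big(\tilde u-(C_4+1)\eta,\ p-C_4x_n\big).$$
The function $\psi$ is continuous and convex. By (5.1), $|\psi-p|\le C_4x_n$ and $|\psi-\tilde u|\le C\eta$.

Using (T3), solve $\det D^2v=1$ in $B_b^+$ with $v=\psi$ on $\partial B_b^+$. By (T1),
$$p+\tfrac12x_n^2-(C_4+1)x_n\le v\le p+C_4x_n ,$$
$$(1+\eta)^{1/n}v-C\eta\le\tilde u\le(1-\eta)^{1/n}v+C\eta .$$
By the first line, Proposition 6 applies to $b^{-2}v(bx)$, so $\|v\|_{C^4(\overline{B_c^+})}\le C$. By the second, $|\tilde u-v|\le C\eta$. Consequently
$$|v-P|\le\varepsilon+C\eta\ \text{ in }B_c^+,\qquad|u-v|\le C\eta\ \text{ in }\Omega\cap B_c . \tag{5.2}$$
For the last inequality, where $x_n\ge\eta$ we use $u(x)=\tilde u(x-\eta e_n)$ and the Lipschitz bound for $v$. Where $x_n<\eta$, both $u$ and $v$ are within $C\eta$ of $p$.

*Step 3: linearization.* The difference $v-P$ vanishes on $\{x_n=0\}$ and solves
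$$a^{ij}\partial_{ij}(v-P)=0,\qquad(a^{ij})=\int_0^1\operatorname{cof}\big(tD^2v+(1-t)D^2P\big)\,dt .$$
In $B_c^+$ the coefficients are bounded in $C^2$. They are uniformly elliptic, because both Hessians are bounded and have determinant one. The boundary Schauder estimate and (5.2) give
$$\|v-P\|_{C^3(\overline{B_{c/2}^+})}\le C(\varepsilon+\eta).$$

Let $P'$ be the second-order Taylor polynomial of $v$ at $0$. Then $P'\in\mathcal P$ and $\|P'-P\|\le C(\varepsilon+\eta)$. Moreover $|v-P'|\le C(\varepsilon+\eta)|x|^3$ in $B_{c/2}^+$. With (5.2), this bounds $u-P'$ as required in $\Omega\cap B_{c/2}$. For $|x|\ge c/2$, use $|u-P'|\le\varepsilon+\|P'-P\|$. ∎

## 6. Proof of Theorem 1

By (H4) and (2.1), the polynomial $p$ in Theorem 1 is a quadratic form with $\rho|x'|^2\le p\le\rho^{-1}|x'|^2$. After linear changes of $x'$ and of $x_n$, we may assume that $p=\frac12|x'|^2$ and $f(0)=1$. This changes $\rho,\lambda,\Lambda,M$ in a controlled way. By (2.2), it is enough to prove the estimate in a ball of controlled radius.

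We use a small scale $r$, which is fixed in Step 3. Until then, no constant other than $\sigma$ depends on $r$.

*Step 1: rescaling.* Let $s=\kappa r/2$. For $0<t\le1$ define
$$U_t(x)=(st)^{-2}u(stA_rx)\qquad\text{on }\ \Omega_t=(stA_r)^{-1}\Omega .$$
Put $m=1+|\nu_r|\le C|\log r|$, and let $x\in\overline{B_1}$. Then $|stA_rx|\le stm<\rho$ for small $r$, and we have three estimates.

* If $x\in\Omega_t$, then $|\det D^2U_t-1|\le M(stm)^\alpha$.
* If $x\notin\Omega_t$, then $x_n\le Cstm^2$, by (2.1).
* If $x\in\partial\Omega_t$, then
$$|U_t(x)-p(x)|\le|U_t(x)-p(A_rx)|+|p(A_rx)-p(x)|\le M(st)^\alpha m^3+Cm^2x_n .$$

Hence
$$U_t\text{ has error }\sigma t^\alpha,\qquad\text{where }\ \sigma=C(1+M)\,r^\alpha|\log r|^4\to0\ \text{ as }r\to0 . \tag{6.1}$$

By Theorem 2, $U_1\le4/\kappa^2$ in $\Omega_1\cap B_1$. For a small constant $\mu$, the same theorem gives
$$S_{\mu r}\subset A_rB_{C\mu|\log\mu|r}\subset A_rB_s ,$$
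so $U_1\ge\mu^2$ on $\overline{\Omega_1}\cap\partial B_1$. Thus, once $\sigma$ is small, Lemma 7 applies to $U_1$ with $P=\frac12|x|^2$ and with $\varepsilon=K$ a large constant. We obtain $P^*\in\mathcal P$ and a constant $K_1\ge1$ such that
$$|D^2P^*|\le K_1,\qquad|U_1-P^*|\le K_1(|x|^3+\sigma)\ \text{ in }\Omega_1\cap B_1 . \tag{6.2}$$

*Step 2: the hypotheses of Lemma 7 persist.* We claim that there are constants $\bar\varepsilon\in(0,1)$ and $K_2\ge1$ with the following property. If $\sigma\le\bar\varepsilon$, $P\in\mathcal P$, $|D^2P|\le K_1+1$ and $|U_t-P|\le\bar\varepsilon$ in $\Omega_t\cap B_1$, then
$$\|P\|\le K_2,\qquad U_t\ge1/K_2\ \text{ on }\overline{\Omega_t}\cap\partial B_1 . \tag{6.3}$$

Write $P=\gamma x_n+R$, where $c|x|^2\le R\le C|x|^2$. Evaluating $U_t\ge0$ at $\sqrt{\bar\varepsilon}\,e_n\in\Omega_t$ gives $\gamma\ge-C\sqrt{\bar\varepsilon}$. So, for small $\bar\varepsilon$, we have $U_t\ge c/2>\bar\varepsilon$ on $\overline{\Omega_t}\cap\partial B_1$.

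The section $\{U_t\le\bar\varepsilon\}$ therefore lies in $B_1$. By Theorem 2, it contains a point with $x_n\ge\kappa\sqrt{\bar\varepsilon}$. At that point $\gamma x_n\le P\le2\bar\varepsilon$, so $\gamma\le2/\kappa$. This proves (6.3).

*Step 3: iteration.* Let $C_*$ and $\eta_*$ be the constants of Lemma 7 for $K=K_2$. Choose $\vartheta\in(0,\frac12]$, $\varepsilon_0\in(0,\bar\varepsilon]$ and $t_0$, in this order, so that
$$2C_*\vartheta^{1-\alpha}\le1,\qquad2C_*\varepsilon_0\le1-\vartheta^\alpha,\qquad t_0=\varepsilon_0/(2K_1).$$
Finally, fix $r$ so small that Step 1 applies and
$$\sigma\le\eta_*,\qquad2K_1\sigma\le\varepsilon_0t_0^2,\qquad2C_*\sigma\le\varepsilon_0\vartheta^{2+\alpha}.$$
Let $t_k=t_0\vartheta^k$ and $\varepsilon_k=\varepsilon_0\vartheta^{k\alpha}$. We construct $P_k\in\mathcal P$ with
$$|U_{t_k}-P_k|\le\varepsilon_k\ \text{ in }\Omega_{t_k}\cap B_1,\qquad|D^2P_k|\le K_1+2C_*\sum_{j<k}\varepsilon_j\le K_1+1 . \tag{6.4}$$

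By (6.2), we can take $P_0(x)=t_0^{-2}P^*(t_0x)$. Suppose $P_k$ is given. By (6.1) and (6.3), Lemma 7 applies to $U_{t_k}$ and $P_k$ with $K=K_2$, $\varepsilon=\varepsilon_k$ and
$$\eta=\sigma t_k^\alpha\le\vartheta^{2+\alpha}\varepsilon_k/(2C_*).$$
It gives $P_k'\in\mathcal P$ with $\|P_k'-P_k\|\le2C_*\varepsilon_k$. Put $P_{k+1}(x)=\vartheta^{-2}P_k'(\vartheta x)$. In $\Omega_{t_{k+1}}\cap B_1$,
$$|U_{t_{k+1}}-P_{k+1}|\le C_*\big(\vartheta\varepsilon_k+\vartheta^{-2}\eta\big)\le\vartheta^\alpha\varepsilon_k=\varepsilon_{k+1}.$$
This proves (6.4) for all $k$.

The polynomials $\hat P_k(x)=t_k^2P_k(x/t_k)$ satisfy $|\nabla\hat P_k(0)|\le K_2t_k$ and
$$|D^2\hat P_{k+1}-D^2\hat P_k|\le2C_*\varepsilon_k,\qquad|\nabla\hat P_{k+1}(0)-\nabla\hat P_k(0)|\le2C_*\varepsilon_kt_k .$$
So they converge to a quadratic form $P_\infty\in\mathcal P$ with $|D^2P_\infty|\le K_1+1$. Summing the increments and using (6.4), we get $|U_1-P_\infty|\le C\varepsilon_kt_k^2$ in $\Omega_1\cap B_{t_k}$ for every $k$. Hence
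$$|U_1-P_\infty|\le C|x|^{2+\alpha}\quad\text{in }\Omega_1\cap B_{t_0}.$$

The scale $r$ depends only on $n,\alpha,\rho,\lambda,\Lambda,M$. Also $\det A_r=1$ and $|A_r^{\pm1}|\le C|\log r|$. So $P=P_\infty\circ A_r^{-1}$ has the properties stated in Theorem 1. ∎
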